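\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left(\left.\begin{matrix}#3\\#4\end{matrix}\,\right|#5\right)}
\newcommand{\qhyp}[5]{{}_{#1}\phi_{#2}\left(\left.\begin{matrix}#3\\#4\end{matrix}\,\right|q,#5\right)}

\title{Addition Theorems of Bounded Order\\ for Hypergeometric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all hypergeometric and basic hypergeometric series whose Stieltjes--Rogers addition theorem involves only series of bounded order. They are obtained from the series attached to the Jacobi and little $q$-Jacobi polynomials, and from their limiting cases, by adjoining any number of parameter pairs with integral differences. In the basic case the base may also be replaced by one of its powers. This extends two addition theorems of Ismail and Zeng and shows that they extend no further. Nothing is assumed about how the parameters depend on the index of summation. Even functions, including Bessel functions, are also treated.
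\end{abstract}

\noindent{\it Mathematics Subject Classification} Primary 33C20, 33D15, Secondary 42C05, 30B70.

\noindent{\it Keywords} Addition theorems, continued $J$-fractions, orthogonal polynomials, mixed moments, integral parameter differences.

\section{Introduction}

An addition theorem of Stieltjes--Rogers type for a power series $f$ with $f(0)=1$ is an expansion
\begin{equation}\label{eq:SR}
f(s+t)=\sum_{j=0}^\infty h_j\,Q_j(s)Q_j(t),\qquad Q_j(t)=\frac{t^j}{j!}+\cdots,\quad h_j\neq0 .
\end{equation}
A generic series has exactly one such expansion, and it is governed by a continued $J$-fraction. The expansion is of interest when the $Q_j$ are functions of the same kind as $f$. The model is the formula of Burchnall and Chaundy \cite{BC},
\begin{equation}\label{eq:BC}
\begin{gathered}
\hyp11{a}{b}{s+t}=\sum_{j=0}^\infty\frac{(a)_j(b-a)_j(b-1)_j}{(b-1)_{2j}(b)_{2j}}\,\frac{(st)^j}{j!}\\
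\times\hyp11{a+j}{b+2j}{s}\hyp11{a+j}{b+2j}{t},
\end{gathered}
\end{equation}
which contains a case of Gegenbauer's addition theorem for Bessel functions. Ismail and Zeng derived \eqref{eq:BC} from the Jacobi polynomials \cite[Theorem 3.1]{IZ}. They also gave two $q$-analogues of \eqref{eq:SR}, and obtained a $q$-analogue of \eqref{eq:BC} from the little $q$-Jacobi polynomials \cite[Theorem 4.2]{IZ}.

In this work we find all hypergeometric and basic hypergeometric series that have an addition theorem like \eqref{eq:BC}. If $f$ is hypergeometric then so is every $Q_j$, but the number of parameters of $Q_j$ may grow with $j$. When it does not, we say that the addition theorem has \emph{bounded order}. We prove that this happens precisely when $f$ is
\begin{equation}\label{eq:KM}
\hyp{m+1}{m+1}{a,c_1+1,\dots,c_m+1}{b,c_1,\dots,c_m}{zt},\qquad m\ge0,
\end{equation}
or the series obtained by deleting $a$ or $b$. Series with such parameter pairs are familiar from the work of Minton \cite{Min} and Karlsson \cite{Kar}. The answer for basic series is analogous, with the extra freedom of replacing $q$ by $q^k$. The new addition theorems are in Theorem \ref{thm:add}, whose case $m=0$ gives the two formulas of Ismail and Zeng; they are not hard to derive. The main result is Theorem \ref{thm:main}, which says that there are no others.

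The Taylor coefficients of the $Q_j$ are the mixed moments of a family of orthogonal polynomials. For the Askey scheme and its $q$-analogue they are studied by Corteel, Jonnadula, Keating and Kim \cite{CJKK}. The earlier classification theorems known to us concern the inverse matrix, formed by the coefficients of the polynomials. Vinet and Zhedanov \cite{VZ} and Verde-Star \cite{VS} start from an eigenvalue equation. Closest to our work is that of Bernstein, Gourevitch and Sahi \cite{BGS}, who treat the ordinary case and assume only that the quotient of consecutive coefficients is a rational function of both indices. This allows them to use Ore's structure theorem for hypergeometric terms in two variables. That theorem is not available here, since we assume nothing about the dependence on $j$, and \eqref{eq:2F2} below shows why one should not. We use instead an elimination argument for differential and $q$-difference operators.

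Our notation for hypergeometric and basic hypergeometric series is that of \cite{GR}. All addition theorems are identities of formal power series, and $q$ is a nonzero complex number which is not a root of unity.

\section{Preliminaries}

Let $\cL$ be a linear functional on $\C[x]$ with moments $\mu_n=\cL(x^n)$, $\mu_0=1$. Throughout, $\cL$ is regular, that is, its Hankel determinants do not vanish. Its monic orthogonal polynomials satisfy \cite{Chi}
\begin{equation}\label{eq:3term}
xP_j=P_{j+1}+b_jP_j+\lambda_jP_{j-1},\qquad h_j:=\cL(P_j^2)=\lambda_1\cdots\lambda_j\ne0 .
\end{equation}
In particular $P_j$ and $P_{j+1}$ are coprime. The Stieltjes tableau is defined by $x^n=\sum_jH_{j,n}P_j(x)$, so that $h_jH_{j,n}=\cL(x^nP_j)$. Put
\[
Q_j(t)=\sum_{n}\frac{H_{j,n}t^n}{n!},\quad
Q_j(t;q)=\sum_{n}\frac{H_{j,n}t^n}{(q;q)_n},\quad
\widetilde Q_j(t;q)=\sum_{n}\frac{q^{\binom n2}H_{j,n}t^n}{(q;q)_n}.
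\]

\begin{thm}[Stieltjes, Rogers {\cite[Section 53]{Wal}}; Ismail and Zeng {\cite[Theorem 4.1]{IZ}}]
The expansion \eqref{eq:SR} holds with $f=Q_0$, and
\begin{equation}\label{eq:qSR}
\sum_{n=0}^\infty\mu_n\frac{(t+s)(t+qs)\cdots(t+q^{n-1}s)}{(q;q)_n}=\sum_{j=0}^\infty h_j\,Q_j(t;q)\widetilde Q_j(s;q).
\end{equation}
\end{thm}

Both formulas, as well as the noncommutative one in \cite[Theorem 4.4]{IZ}, restate the triangular factorization $\mu_{l+n}=\sum_jh_jH_{j,l}H_{j,n}$ of the Hankel matrix. Thus an expansion \eqref{eq:SR} exists only for regular $\cL$, and it is unique.

\subsection{Hypergeometric Moments}

We treat two cases together, using the following notation.
\[
\begin{array}{l|ccccc}
 & \sigma y & y_n & \text{points} & \xi_\eps & \partial\\ \hline
\text{ordinary case} & y+1 & n & \xi\in\C & \xi+\eps & d/dy\\
\text{basic case} & qy & q^n & \xi\in\C^\times & \xi e^\eps & y\,d/dy
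\end{array}
\]
A \emph{translation} is a map $y\mapsto y+c$ in the ordinary case and $y\mapsto cy$ in the basic case. Translations act on $\K=\C(y)$ by composition, and only constants are fixed by $\sigma$. An \emph{orbit} is an orbit of points under $\sigma$. The degree of a rational function is the larger of the degrees of its reduced numerator and denominator.

From now on we assume that, for some $r\in\K$,
\begin{equation}\label{eq:r}
\mu_{n+1}=r(y_n)\mu_n,\qquad r(y_n)\ne0,\infty\quad(n\ge0).
\end{equation}
This says that $Q_0(t)$, respectively $Q_0(t;q)$, is a nonterminating hypergeometric, respectively basic hypergeometric, series. Let $X$ be the invertible operator $Xf=r\cdot\sigma f$ on $\K$. For every polynomial $p$,
\begin{equation}\label{eq:mellin}
\cL(x^np(x))=\mu_n\,(p(X)1)(y_n),\qquad n\geq0.
\end{equation}
By regularity,
\begin{equation}\label{eq:nonzero}
p(X)1\neq0\quad\text{for every nonzero Laurent polynomial }p .
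\end{equation}
Put $R_j=P_j(X)1$. Then $h_jH_{j,n}=\mu_nR_j(y_n)$, and $R_j(y_n)=0$ for $0\le n<j$. For large $n$ the quotient $H_{j,n+1}/H_{j,n}$ is the value at $y_n$ of the rational function $XR_j/R_j$, so $Q_j$ is hypergeometric. We call the degree of $XR_j/R_j$ the \emph{order} of $Q_j$. For example, $t^j\,{}_uF_v(zt)$ has order at most $\max(u,v)+1$.

\subsection{A Normal Form}

Given a point $\xi$, choose a nonzero solution $\omega_n\in\C((\eps))$, $n\in\Z$, of
\[
\omega_{n+1}=r(\sigma^n\xi_\eps)\,\omega_n ,
\]
and let $\nu_n$ be the valuation of $\omega_n$. Then $\nu_{n+1}-\nu_n$ is the valuation of $r$ at $\sigma^n\xi$. Hence $\nu_n$ has a constant value $\nu_-$ for $n\ll0$ and a constant value $\nu_+$ for $n\gg0$. Put
\[
\nu_*=\min_n\nu_n,\qquad A(\xi)=\nu_+-\nu_*,\qquad B(\xi)=\nu_--\nu_* .
\]
The numbers $A$ and $B$ depend only on the orbit, and they vanish for all but finitely many orbits. The next lemma is a variant of the Gosper--Petkov\v sek form \cite{PWZ}.

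\begin{lem}\label{lem:normal}
We can write $r=r_0\,\sigma Z/Z$, where $Z$ is a polynomial and $r_0$ has $A(\xi)$ zeros and $B(\xi)$ poles on the orbit of each $\xi$. Neither $Z$ nor $r_0$ has a zero or pole at any $y_n$, $n\ge0$. The functions $r_0$ and $r$ have the same valuation at $\infty$ and, in the basic case, at $0$. Moreover $r_0$ is not constant.
\end{lem}

\begin{proof}
The sequence $\tilde\nu_n=\max(\min_{i\le n}\nu_i,\min_{i\ge n}\nu_i)$ is at most $\nu_n$. It decreases weakly from $\nu_-$ to $\nu_*$ and then increases weakly to $\nu_+$. Let $Z$ have a zero of multiplicity $\nu_n-\tilde\nu_n$ at $\sigma^n\xi$, on every orbit, and no other zeros. Then $r_0=rZ/\sigma Z$ has valuation $\tilde\nu_{n+1}-\tilde\nu_n$ at $\sigma^n\xi$. For $\xi=y_0$ we have $\tilde\nu_n=\nu_n=\nu_0$ when $n\ge0$. This gives all the assertions but the last. If $r_0$ were constant, $\mu_n$ would satisfy a linear recurrence with constant coefficients, contrary to regularity.
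\end{proof}

\section{Series with Integral Parameter Differences}

Consider moments of the form
\begin{equation}\label{eq:class}
\mu_n=Z(y_n)\prod_{i=0}^{n-1}\frac{N(y_i)}{D(y_i)},\qquad \deg N\le1,\quad\deg D\le1,\quad \deg Z=m,
\end{equation}
where $N$, $D$, $Z$ are polynomials not vanishing at any $y_i$, $i\ge0$, and $Z(y_0)=1$. Writing $P_j=\sum_lp_lx^l$, we find that
\[
h_jH_{j,n}=\sum_{l=0}^jp_l\,\mu_{n+l}=\frac{N(y_0)\cdots N(y_{n-1})}{D(y_0)\cdots D(y_{n+j-1})}\,\Pi_j(y_n),
\]
where $\Pi_j$ is a polynomial of degree at most $j+m$. By orthogonality it vanishes at $y_0,\dots,y_{j-1}$. We factor out these zeros and use $H_{j,j}=1$ to fix the constant. This proves the following theorem.

\begin{thm}\label{thm:add}
If the moments are given by \eqref{eq:class}, there are polynomials $Z_j$ of degree at most $m$, with $Z_j(y_0)=1$, such that
\[
H_{j,j+l}=\binom{j+l}{j}\,Z_j(y_l)\prod_{i=0}^{l-1}\frac{N(y_{j+i})}{D(y_{2j+i})} .
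\]
In the basic case the binomial coefficient is the Gaussian one. In particular every $Q_j$ has order at most $m+2$.
\end{thm}

For $N/D=(a+y)/(b+y)$ the theorem gives
\begin{equation}\label{eq:KMadd}
\begin{gathered}
\hyp{m+1}{m+1}{a,c_1+1,\dots,c_m+1}{b,c_1,\dots,c_m}{s+t}=\sum_{j=0}^\infty\frac{h_j(st)^j}{j!^2}\,\Phi_j(s)\Phi_j(t),\\
\Phi_j(t)=\sum_{l=0}^\infty\frac{(a+j)_l}{(b+2j)_l\,l!}\,Z_j(l)\,t^l .
\end{gathered}
\end{equation}
For $N/D=(1-ay)/(1-by)$ it turns \eqref{eq:qSR} into
\begin{equation}\label{eq:qKMadd}
\begin{gathered}
\qhyp{m+2}{m+1}{a,-s/t,qc_1,\dots,qc_m}{b,c_1,\dots,c_m}{t}=\sum_{j=0}^\infty\frac{h_jq^{\binom j2}(st)^j}{(q;q)_j^2}
\sum_{l=0}^\infty e_{j,l}t^l\sum_{l=0}^\infty e_{j,l}q^{\binom l2}(q^js)^l,\\
e_{j,l}=\frac{(aq^j;q)_l}{(bq^{2j},q;q)_l}\,Z_j(q^l).
\end{gathered}
\end{equation}
The cases $m=0$ are Theorems 3.1 and 4.2 of \cite{IZ}. For every $m$ the Hankel determinants are rational in the parameters, and they are not identically zero, as one sees by taking $Z=1$. So regularity holds for generic parameters.

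For generic parameters $h_j$ and $Z_j$ can be computed from Christoffel's formula \cite[Theorem 2.5]{Sze}. Let $\cL^0$ have the moments $(a)_n/(b)_n$, and mark its data by a superscript $0$. Since
\[
\cL^0(x^{n+i})=\frac{(a)_n}{(b+m)_n}\,\frac{(a+n)_i(b+n+i)_{m-i}}{(b)_m},\qquad 0\le i\le m,
\]
the functional with moments $Z(n)(a)_n/(b+m)_n$ is $p\mapsto\cL^0(\pi p)$ for a polynomial $\pi$ of degree $m$. Then $\pi P_j=\sum_{i=0}^m\pi_{j,i}P^0_{j+i}$, where the $\pi_{j,i}$ are fixed by the leading coefficient and by divisibility by $\pi$. It follows that
\[
h_j=\pi_{j,0}h_j^0,\qquad h_jQ_j=\sum_{i=0}^m\pi_{j,i}h^0_{j+i}Q^0_{j+i}.
\]
When $Z(n)=1+n/c$, the zero of $\pi$ is $(a-c)/(b-c)$, and we obtain
\begin{equation}\label{eq:2F2}
\begin{gathered}
\hyp22{a,c+1}{b+1,c}{s+t}=\sum_{j=0}^\infty\frac{(a+1)_j(b-a)_j(b)_j}{(b)_{2j}(b+1)_{2j}}\,\frac{F_{j+1}}{F_1F_j}\,\frac{(st)^j}{j!}\\
\times\hyp22{a+j,d_j+1}{b+2j+1,d_j}{s}\hyp22{a+j,d_j+1}{b+2j+1,d_j}{t},
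\end{gathered}
\end{equation}
where
\[
F_j=\hyp21{-j,b+j-1}{a}{\frac{a-c}{b-c}},\qquad
\frac{b+2j}{d_j}=1+\frac{(b-a+j)F_j}{(a+j)F_{j+1}} .
\]
Here the parameter $d_j$ depends on $j$ through a quotient of Jacobi polynomials.

\section{The Classification Theorem}

We now state our main result.

\begin{thm}\label{thm:main}
Let $\cL$ be a regular functional whose moments satisfy \eqref{eq:r}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The orders of the $Q_j$ are bounded.
\item[\rm(ii)] There is a constant $C$ such that, for infinitely many $j$, the three series $Q_{j-1},Q_j,Q_{j+1}$ have order at most $C$.
\item[\rm(iii)] The moments have the form \eqref{eq:class}, with $y_n=n$ in the ordinary case, and with $y_n=q^{kn}$ for some positive integer $k$ in the basic case.
\end{itemize}
\end{thm}

In the ordinary case (iii) says that $Q_0$ is \eqref{eq:KM}, possibly with $a$ or $b$ deleted. For instance, suppose that ${}_2F_1(a,b;c;t)$ has an expansion \eqref{eq:SR}. The expansion has bounded order if and only if $a-c$ or $b-c$ is a nonnegative integer. Indeed, in all other cases $\Gamma(y+a)\Gamma(y+b)/\Gamma(y+c)$ has a double pole or has poles in two orbits.

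Theorem \ref{thm:add} shows that (iii) implies (i), and (i) trivially implies (ii). From here to the end of Section \ref{sec:proof} we assume (ii) and prove (iii).

\subsection{First Reductions}

By Lemma \ref{lem:normal}, $r$ is not constant. In the ordinary case it is therefore fixed by no translation other than the identity. In the basic case the translations fixing $r$ form a finite cyclic group, say of order $k$, and $r$ and all the $R_j$ lie in $\C(y^k)$. We replace $y,q$ by $y^k,q^k$. We may thus assume that
\begin{equation}\label{eq:prim}
\text{no translation other than the identity fixes } r,
\end{equation}
and by Lemma \ref{lem:normal} we have to prove that $\deg r_0=1$.

Let $J$ be the infinite set of indices in (ii). A rational function depending on $j\in J$ will be called \emph{bounded} if its degree is bounded independently of $j$. For $i=j,j+1$ and a fixed polynomial $p$, the functions $\sigma R_i/R_i$ and $p(X)R_i/R_i$ are bounded. The next lemma uses the recurrence relation in the same way as the one-dimensionality theorem of \cite{BGS}.

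\begin{lem}\label{lem:ratio}
The quotient $R_{j+1}/R_j$ is bounded.
\end{lem}

\begin{proof}
Put $s_i=\sigma R_i/R_i$ and $f=XR_j/R_j-b_j$. By \eqref{eq:3term} and its image under $\sigma$,
\[
R_{j+1}+\lambda_jR_{j-1}=fR_j,\qquad s_{j+1}R_{j+1}+\lambda_js_{j-1}R_{j-1}=(\sigma f)s_jR_j .
\]
By \eqref{eq:nonzero}, $R_{j+1}/R_{j-1}$ is not constant, so $s_{j+1}\ne s_{j-1}$. Hence $R_{j+1}/R_j=(s_j\sigma f-s_{j-1}f)/(s_{j+1}-s_{j-1})$.
\end{proof}

\begin{lem}\label{lem:sym}
Let $\tau$ be a translation which is not a power of $\sigma$, but has a positive power which is. Let $g\in\K^\times$, and suppose that the operator $Tf=g\cdot\tau f$ commutes with $X$. Then there are no coprime polynomials $\gamma_1,\gamma_2$ with $\gamma_1(X)T1=\gamma_2(X)1$.
\end{lem}

\begin{proof}
Suppose there are, and let $\tau^l=\sigma^i$ with $l>0$. The operator $T^lX^{-i}$ is multiplication by a function and commutes with $X$, so it is a nonzero constant $\kappa$. Iterating the relation gives $\kappa X^i\gamma_1(X)^l1=\gamma_2(X)^l1$. By \eqref{eq:nonzero}, $\kappa x^i\gamma_1^l=\gamma_2^l$, so $\gamma_1$ and $\gamma_2$ are monomials. Thus $T1=\kappa'X^n1$ for some $n$ and some constant $\kappa'\neq0$. The operator $X^{-n}T/\kappa'$ is a function times $\tau\sigma^{-n}$ and it fixes $1$, so it equals $\tau\sigma^{-n}$. As it commutes with $X$, it fixes $r$. This contradicts \eqref{eq:prim}.
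\end{proof}

\subsection{Residue Series}

Let $Y$ be multiplication by $y$. Let $\cD$ be the algebra generated by $X^{\pm1}$ and $Y$, together with $Y^{-1}$ in the basic case, and put $M=\cD1\subset\K$. Write $\Omega=\C((1/x))$ and $\theta=x\,d/dx$.

Let $B=B(\xi)>0$. For $f\in M$, the valuation of $f(\sigma^n\xi_\eps)\omega_n$ is at least $\nu_*$ for all $n$, and at least $\nu_-$ for $n\ll0$. Indeed, this is true for $f=1$ and is preserved by the generators of $\cD$. We may therefore define
\[
\ell_\xi(f)=\sum_{n\in\Z}\eps^{-\nu_*}f(\sigma^n\xi_\eps)\,\omega_n\,x^{-n}\ \in\ \Omega[\eps]/(\eps^B).
\]
Directly from the definition,
\begin{equation}\label{eq:ell}
\ell_\xi(Xf)=x\,\ell_\xi(f),\qquad
\ell_\xi(Yf)=\begin{cases}(\xi_\eps-\theta)\,\ell_\xi(f)&\text{(ordinary case)},\\ \xi_\eps\,\ell_\xi(f)(x/q)&\text{(basic case)}.\end{cases}
\end{equation}
Write $\ell_\xi(1)=\sum_{i<B}w_{\xi,i}\,\eps^i$. We call the $w_{\xi,i}\in\Omega$ the \emph{residue series}. Note that $w_{\xi,0}\ne0$.

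This construction has a mirror image. When $A(\xi)>0$, the same sum defines an element of $\C((x))[\eps]/(\eps^{A(\xi)})$, and \eqref{eq:ell} still holds. Passing to the mirror image exchanges $X$ with $X^{-1}$, $n$ with $-n$, $A$ with $B$, and the zeros of $r$ with its poles.

\section{An Elimination Argument}

Let $\F=\C(x)$. We let $Y$ act on $\F$ by $p\mapsto-\theta p$ in the ordinary case and by $p\mapsto p(x/q)$ in the basic case. Identifying $X$ with $x$, we embed $\cD$ in the corresponding ring $\cD_\F$ of differential or $q$-difference operators with coefficients in $\F$. Then $M_\F=\F\otimes_{\C[X^{\pm1}]}M$ is a $\cD_\F$-module, in which $1\neq0$ by \eqref{eq:nonzero}. The maps $\ell_\xi$ extend $\F$-linearly to $M_\F$. The tensor product over $\F$ of two $\cD_\F$-modules is a $\cD_\F$-module, with $Y(u\otimes v)=Yu\otimes v+u\otimes Yv$ in the ordinary case and $Y(u\otimes v)=Yu\otimes Yv$ in the basic case.

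The idea of the next lemma is as follows. The bounded relations between $R_j$ and $R_{j+1}$ give linear differential or $q$-difference equations for $(P_j,P_{j+1})$ with bounded coefficients. Since $P_{j+1}/P_j$ has large degree, these equations must have a further solution.

\begin{lem}\label{lem:key}
There are a $\cD_\F$-module $V$, a nonzero $\beta\in V$ and a nonzero polynomial $\varphi\in\C[Y]$ such that $\varphi(Y)(\beta\otimes1)=0$ in $V\otimes_\F M_\F$.
\end{lem}

\begin{proof}
By (ii) and Lemma \ref{lem:ratio}, the pair $(u_0,u_1)=(R_j,R_{j+1})$ satisfies a system
\begin{equation}\label{eq:sys}
a_1(Y)Xu_0=a_2(Y)u_0,\qquad a_3(Y)u_1=a_4(Y)u_0,
\end{equation}
where the $a_i$ are nonzero polynomials of bounded degree.

\emph{Step 1.} Let $v_0,v_1$ be a basis of a free $\cD_\F$-module, and substitute $u_i=v_i\otimes1$ in \eqref{eq:sys}. Only the vectors $Y^k1$ with $k$ below a fixed bound occur in the second factor. Expand them in a fixed $\F$-basis of their span. The coordinates of the two equations are then finitely many elements of $\cD_\F v_0\oplus\cD_\F v_1$. Their number, the powers of $Y$ in them, and the degrees of their coefficients are bounded. Let $V$ be the quotient by the submodule they generate. By construction $u_i=v_i\otimes1$ solve \eqref{eq:sys} in $V\otimes M_\F$. Since $(R_j,R_{j+1})$ solves \eqref{eq:sys}, there is a homomorphism $V\to\F$ with $v_0\mapsto P_j$ and $v_1\mapsto P_{j+1}$. In particular $v_0\ne0$ in $V$.

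\emph{Step 2.} Put $\beta=P_{j+1}v_0-P_jv_1\in V$. We claim that $\beta\neq0$ for large $j\in J$. The ring $\cD_\F$ has a Euclidean algorithm \cite{Ore} with respect to length. The length is the degree in $Y$ in the ordinary case, and the difference between the extreme exponents of $Y$ in the basic case. The algorithm replaces the defining relations of $V$ by two relations
\[
G_1v_1+G_0v_0=0,\qquad Gv_0=0 .
\]
It takes a bounded number of steps, each consisting of a bounded number of field operations and applications of $Y$ to coefficients. Hence the coefficients of $G,G_0,G_1$ are bounded. Also $G$ is not a unit, because $v_0\ne0$.

Suppose that $\beta=0$, and put $\rho=P_{j+1}/P_j$. Then $v_1-\rho v_0$ is a left combination of the two relations, so $G_1$ is a unit. We normalize $G_1$ to be $1$. If $G\neq0$, we also reduce $G_0$ modulo $G$, so that it contains only powers $Y^i$ with $i$ nonnegative and less than the length of $G$. The coefficients remain bounded. Now $G_0+\rho$ is a left multiple of $G$, and so it is zero. Therefore $\rho$ is bounded. But $\rho$ has degree $j+1$. This proves the claim, and we fix $j\in J$ with $\beta\ne0$.

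\emph{Step 3.} We have $Xa(Y)=(\sigma a)(Y)X$ for every polynomial $a$. By induction on $k$, the system \eqref{eq:sys} implies relations $a(Y)X^ku_i=a'(Y)u_0$ with $a\neq0$, for $i=0,1$ and all $k\ge0$. Hence there are polynomials $\varphi\ne0$ and $\psi$ such that
\[
\varphi(Y)\bigl(P_{j+1}(X)u_0-P_j(X)u_1\bigr)=\psi(Y)u_0
\]
for every solution of \eqref{eq:sys} in every $\cD$-module. For the solution $(R_j,R_{j+1})$ in $\K$ the left side vanishes, so $\psi=0$. For the solution $u_i=v_i\otimes1$ the left side is $\varphi(Y)(\beta\otimes1)$.
\end{proof}

\begin{prop}\label{prop:key}
\textup{(a)} The quotient of any two nonzero residue series is a rational function of $x$.

\textup{(b)} In the basic case, at most one of the following holds: $r$ has a pole at $\infty$; $r$ has a pole at $0$; $B(\xi)>0$ for some $\xi$.

The mirror images of \textup{(a)} and \textup{(b)} are also true.
\end{prop}

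\begin{proof}
Choose an $\F$-linear map $\Lambda:V\to\F$ with $\Lambda(\beta)\ne0$, and put $\beta_k=\Lambda(Y^k\beta)$. The vectors $z_k=(\Lambda\otimes\mathrm{id})Y^k(\beta\otimes1)\in M_\F$, $k\geq0$, satisfy the linear recurrence with characteristic polynomial $\varphi$. Explicitly,
\[
z_k=\sum_{i=0}^k\binom ki\beta_i\,Y^{k-i}1\quad\text{(ordinary case)},\qquad z_k=\beta_k\,Y^k1\quad\text{(basic case)}.
\]
In the basic case $Y$ is invertible, so we may assume $\varphi(0)\ne0$.

(a) In the ordinary case let $\cE$ be the ring spanned by the functions $t^le^{at}$, and put $E=e^t$ and $\hat\beta=\sum\beta_kt^k/k!$. In the basic case let $\cE$ be the ring spanned by the sequences $(k^la^k)_{k\geq0}$ with $a\ne0$, and put $E=(q^k)_{k\ge0}$ and $\hat\beta=(\beta_k)_{k\ge0}$. In both cases $\cE$ is a free module over $\C[E^{\pm1}]$.

By \eqref{eq:ell}, the exponential generating function of $\ell_\xi(z_k)$ in the ordinary case is $\hat\beta\,e^{\xi_\eps t}\,\ell_\xi(1)(x/E)$. In the basic case the sequence $\ell_\xi(z_k)$ is $\hat\beta\,\xi_\eps^k\,\ell_\xi(1)(x/E)$. Because of the recurrence, these expressions lie in $\Omega[\eps]/(\eps^B)\otimes_\C\cE$. The factors $e^{\xi_\eps t}$ and $\xi_\eps^k$ are units of that ring. Hence
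\[
\hat\beta\;w(x/E)\in\Omega\otimes_\C\cE\quad\text{for every residue series }w .
\]
Let $\gamma\in\Omega$ be a quotient of two nonzero residue series. Since $\beta_0\ne0$, we obtain an identity $\gamma(x/E)f_1=f_2$ in $\cE((1/x))$, with $f_1,f_2\in\Omega\otimes\cE$ and $f_1\ne0$. Taking a suitable coordinate in a basis of $\cE$ over $\C[E^{\pm1}]$, we may assume that $f_1,f_2\in\Omega[E^{\pm1}]$, still with $f_1\neq0$. Give both $x$ and $E$ degree one. Then $\gamma(x/E)$ is homogeneous of degree zero, and each homogeneous component of $f_1$ or $f_2$ is a power of $x$ times a Laurent polynomial in $x/E$. Comparing components in a degree where $f_1$ is nonzero shows that $\gamma$ is rational.

(b) Each of the three conditions gives a function $\delta$ on $M_\F$, with values in $\mathbb{Q}\cup\{-\infty\}$, such that
\[
\delta(pf)=\deg_xp+\delta(f)\quad(p\in\F),\qquad \delta(f+f')\le\max(\delta(f),\delta(f')).
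\]
Here $\deg_xp$ is the exponent of the leading term of $p$ in $\Omega$. If $r$ has a pole of multiplicity $n_\infty$ at $\infty$, we take for $\delta(f)$, $f\in M$, the valuation of $f$ at $\infty$ divided by $-n_\infty$. A pole of multiplicity $n_0$ at $0$ is treated in the same way. If $B(\xi)>0$, we take $\deg_x$ of $\ell_\xi(f)$ modulo $\eps$. The values of these three functions at $Y^k1=y^k$ are
\[
k/n_\infty,\qquad -k/n_0,\qquad \deg_xw_{\xi,0}.
\]
Since $z_0\ne0$ and $\varphi(0)\ne0$, infinitely many $z_k$ are nonzero. They lie in a finite dimensional complex vector space, on which each $\delta$ takes only finitely many values. If two of the functions exist, their difference takes the same value at $z_k\neq0$ as at $y^k$, and this is unbounded in $k$. This is a contradiction.

The mirror images follow from the same vectors $z_k$, by expanding at $x=0$ instead of $x=\infty$.
\end{proof}

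\section{Proof of the Classification Theorem}\label{sec:proof}

If $A=B$ on every orbit, then the valuations of $r$ sum to zero on every orbit. In that event $r=zy^d\,\sigma g/g$ with $g\in\K$, $z\in\C^\times$ and $d\in\Z$, where $d=0$ in the ordinary case. So there are three possibilities: $A\neq B$ on some orbit; $A=B$ and $d\ne0$; $A=B$ and $d=0$.

\subsection{Moments of Gamma Type}

Suppose that $B>A$ on some orbit. We show that there is only one orbit with $B>0$, and that $B=1$ and $A=0$ on it.

For any $\xi$ and large $n$ write $\omega_n=\eps^{\nu_+}\alpha_n(1+\eta_n\eps+\cdots)$ with $\alpha_n\ne0$. Then
\begin{equation}\label{eq:tail}
\alpha_{n+1}=r(\sigma^n\xi)\,\alpha_n,\qquad \eta_{n+1}-\eta_n=(\partial r/r)(\sigma^n\xi).
\end{equation}
If $B(\xi)>A(\xi)$, the coefficient of $x^{-n}$ in $w_{\xi,A(\xi)}$ is $\alpha_n$ for large $n$. The corresponding coefficient in $p(x)w_{\xi,A(\xi)}$ is $\alpha_n\,(p(X)1)(\sigma^n\xi)$. By \eqref{eq:nonzero}, $w_{\xi,A(\xi)}$ is not rational. By Proposition \ref{prop:key}(a), no nonzero residue series is rational. On an orbit with $A>0$ and $B>0$ the series $w_{\xi,0}$ would be a nonzero Laurent polynomial. Hence $A=0$ wherever $B>0$.

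Suppose that $B(\xi)\ge2$. By Proposition \ref{prop:key}(a), $\gamma_1w_{\xi,1}=\gamma_2w_{\xi,0}$ for some polynomials $\gamma_1\ne0$ and $\gamma_2$. Put $f_i=\gamma_i(X)1$. The coefficient of $\eps$ in $\ell_\xi(f_1)$ equals the coefficient of $\eps^0$ in $\ell_\xi(f_2)$. For large $n$ this reads $(\partial f_1+\eta_nf_1-f_2)(\sigma^n\xi)=0$. So $\eta_n=\eta(\sigma^n\xi)$ with $\eta=(f_2-\partial f_1)/f_1\in\K$, and \eqref{eq:tail} gives $\partial r/r=\sigma\eta-\eta$. Evaluate at $\sigma^n\xi_\eps$, take residues in $\eps$, and sum over $n\in\Z$. The left side gives $\nu_+-\nu_-=-B(\xi)$ and the right side gives $0$. This is impossible.

Suppose next that $B(\xi)=B(\xi')=1$, where $\xi$ and $\xi'$ lie in different orbits. Let $\tau$ be the translation taking $\xi$ to $\xi'$. We have $\gamma_1w_{\xi',0}=\gamma_2w_{\xi,0}$ with coprime nonzero polynomials $\gamma_i$. With $f_i=\gamma_i(X)1$, and a prime marking the data of $\xi'$, this gives $f_1(\sigma^n\xi')\alpha'_n=f_2(\sigma^n\xi)\alpha_n$ for large $n$. Put $g=f_2/\tau f_1$. Then $\alpha_n'/\alpha_n=g(\sigma^n\xi)$, and \eqref{eq:tail} yields
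\[
\tau r/r=\sigma g/g .
\]
Therefore $T=g\tau$ commutes with $X$, and $Tf_1=f_2$, that is, $\gamma_1(X)T1=\gamma_2(X)1$. The last display also shows that $A-B$, which is the sum of the valuations of $r$ on an orbit, is invariant under $\tau$. As a function of the orbit it is nonzero and has finite support. Hence a positive power of $\tau$ is a power of $\sigma$, and we have contradicted Lemma \ref{lem:sym}.

We have proved that if $B>A$ somewhere, then $r_0$ has exactly one pole among the points, counted with multiplicity, and $A=0$ on its orbit. By the mirror argument, if $A>B$ somewhere, then $r_0$ has exactly one zero among the points, and $B=0$ on its orbit.

In the basic case Proposition \ref{prop:key}(b) excludes poles at $0$ and $\infty$ in the first situation, and zeros there in the second. So $\deg r_0=1$. In the ordinary case, suppose for instance that $B>A$ somewhere. Then $r_0$ has one finite pole. If it has a finite zero, that zero lies on an orbit with $A>B=0$, so it is the only one. Again $\deg r_0=1$.

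\subsection{Moments of Stieltjes--Wigert Type}

Now let $A=B$ and $d\ne0$, so that we are in the basic case. Then $r$ has a pole at $0$ or $\infty$, and Proposition \ref{prop:key}(b) gives $A=B=0$. Thus $r_0=zy^d$ and $X=Z^{-1}(zy^d\sigma)Z$. We assume $|d|\ge2$ and derive a contradiction.

The space $Z^{-1}\C[y^{\pm1}]$ is a free $\C[X^{\pm1}]$-module of rank $|d|$. It contains $1$. Let $\Gamma=\{c\in\C^\times:c^d\in q^{\Z}\}$, so that $\Gamma/q^\Z$ has $d^2$ elements. For $c\in\Gamma$ with $c^d=q^i$, the operator
\[
(T_cf)(y)=y^i\,\frac{Z(cy)}{Z(y)}\,f(cy)
\]
preserves this module and commutes with $X$. After replacing $J$ by an infinite subset we may assume that, for each $c\in\Gamma$, the degree of $R_j(cy)/R_j(y)$ either is bounded or tends to infinity. The $c$ for which it is bounded form a subgroup $\Gamma_0\supset q^\Z$.

For $c\in\Gamma_0$, orthogonality implies that $R_j(cq^n)=0$ for all but a bounded number of $n\in\{0,\dots,j-1\}$. On the other hand $ZR_j=P_j(zy^d\sigma)Z$ has at most $|d|j+\deg Z$ zeros in $\C^\times$. Hence $\Gamma_0/q^\Z$ has at most $|d|$ elements, and $\Gamma_0$ has at least $|d|$ cosets in $\Gamma$.

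We claim that if the $c_i$ lie in distinct cosets, then the $R_j(c_iy)$ satisfy no nontrivial linear relation with bounded coefficients for infinitely many $j$. The argument is the usual one for dissimilar hypergeometric terms \cite{PWZ}. Take such a relation $\sum f_i=0$ with as few nonzero terms as possible; there are at least two. The functions $s_i=\sigma f_i/f_i$ are bounded, and $\sum(s_i-s_1)f_i=0$ is a shorter relation. So $s_2=s_1$, and $f_2/f_1$ is constant, for infinitely many $j$. This contradicts the choice of the $c_i$.

Now choose $c_0,\dots,c_{|d|}\in\Gamma$ as follows. If $\Gamma_0=q^\Z$, take them in distinct cosets, which is possible because $d^2>|d|$. Otherwise take $c_0\in\Gamma_0\setminus q^\Z$, and take $c_1=1,c_2,\dots,c_{|d|}$ in distinct cosets. Since the module has rank $|d|$, there are polynomials $\gamma_i$, not all zero, with $\sum\gamma_i(X)T_{c_i}1=0$. Applying $P_j(X)$ gives
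\[
\sum_{i=0}^{|d|}\gamma_i(X)T_{c_i}R_j=0,
\]
in which the $i$th term is a bounded multiple of $R_j(c_iy)$. By the claim, for large $j\in J$ the terms belonging to each coset sum to zero. The module has no torsion, so we may cancel $P_j(X)$. If $\Gamma_0=q^\Z$ we find that all $\gamma_i=0$, which is false. Otherwise $\gamma_i=0$ for $i\ge2$, and $\gamma_0(X)T_{c_0}1=-\gamma_1(X)1$. After cancelling the greatest common divisor of $\gamma_0$ and $\gamma_1$, this contradicts Lemma \ref{lem:sym}. Hence $\deg r_0=|d|=1$.

\subsection{Rational Moments}

Finally let $r=z\,\sigma g/g$. After rescaling $x$ and $g$ we have $z=1$, $\mu_n=g(y_n)$ and $X=g^{-1}\sigma g$. We take $\omega_n=g(\sigma^n\xi_\eps)$. Then $A(\xi)=B(\xi)$ is the largest multiplicity of a pole of $g$ on the orbit of $\xi$, and all residue series are Laurent polynomials. Proposition \ref{prop:key} gives no information here, so we argue directly. We must show that the poles of $g$ at points are simple and lie in one orbit.

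Fix $\xi$ with $B=B(\xi)>0$, and a nonzero polynomial $\gamma$. Put
\[
S=\gamma(\sigma)(gR_j)=(\gamma P_j)(\sigma)g,\qquad w=\gamma w_{\xi,0},
\]
so that $\sigma S/S$ is bounded. The function $S$ has a pole of multiplicity $B$ at $\sigma^n\xi$ exactly when $x^{-n}$ occurs in $wP_j$. Let $I_j$ be the set of $n$ for which both $x^{-n}$ and $x^{-n-1}$ occur. We claim that
\begin{equation}\label{eq:many}
|I_j|\to\infty .
\end{equation}
The function $(wP_j)(\sigma)g$ is nonzero by \eqref{eq:nonzero}, and it has at least $j-O(1)$ zeros by \eqref{eq:mellin} and orthogonality. Its degree is at most $\deg g$ times the number of terms of $wP_j$. So that number tends to infinity. If $x^{-n}$ occurs and $x^{-n-1}$ does not, then $\sigma S/S$ vanishes at $\sigma^n\xi$, and this can happen only for a bounded number of $n$. This proves \eqref{eq:many}. The same argument applies with $j+1$ in place of $j$.

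Suppose that $B\ge2$. Choose polynomials with $\gamma_1w_{\xi,1}=\gamma_2w_{\xi,0}$ and $\gamma_1\ne0$. Take $\gamma=\gamma_1$ and put $S'=\gamma_2(\sigma)(gR_j)$. At each pole $\sigma^n\xi$ of $S$ of multiplicity $B$,
\[
S(\sigma^n\xi_\eps)=\eps^{-B}(a+a'\eps+\cdots),\qquad S'(\sigma^n\xi_\eps)=\eps^{-B}(a'+\cdots),\qquad a\neq0.
\]
Hence $U=(\partial S-S')/S$ satisfies $U(\sigma^n\xi_\eps)=-B/\eps+O(\eps)$. The function
\[
\sigma U-U=\frac{\partial(\sigma S/S)}{\sigma S/S}-\sigma(S'/S)+S'/S
\]
is bounded and vanishes at $\sigma^n\xi$ for all $n\in I_j$. By \eqref{eq:many} it is zero for large $j$. Then $U$ is constant, although it has poles. So all poles of $g$ at points are simple.

Suppose that $g$ has poles in the distinct orbits of $\xi$ and $\xi'=\tau\xi$. Choose coprime polynomials with $\gamma_1w_{\xi',0}=\gamma_2w_{\xi,0}$. Take $\gamma=\gamma_2$ and put $S'=\tau\gamma_1(\sigma)(gR_j)$. Then $S(\sigma^n\xi_\eps)$ and $S'(\sigma^n\xi_\eps)$ have the same residue for every $n$. So $U=S'/S$ equals $1$ at each pole of $S$ on the orbit of $\xi$. The function $\sigma U/U$ is bounded and equals $1$ at $\sigma^n\xi$ for $n\in I_j$. Hence $U=1$ for large $j$, that is,
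\[
P_j(\sigma)\bigl(\gamma_1(\sigma)\tau g-\gamma_2(\sigma)g\bigr)=0 .
\]
The same holds for $P_{j+1}$, which is coprime to $P_j$. Therefore $\gamma_1(\sigma)\tau g=\gamma_2(\sigma)g$. A nonzero polynomial in $\sigma$ does not change the set of orbits containing a pole, so $\tau$ permutes this finite nonempty set. Thus a positive power of $\tau$ is a power of $\sigma$, and the operator $T=g^{-1}\tau g$ contradicts Lemma \ref{lem:sym}.

Consequently $r_0$ has at most one zero and one pole. It is not constant, so $\deg r_0=1$. The proof of Theorem \ref{thm:main} is complete. \qed

\section{Even Functions}

Bessel functions are hypergeometric in $t^2$ rather than in $t$. Let $\cL$ be regular with $\mu_{2n+1}=0$, and suppose that the sequence $\mu_{2n}$ satisfies \eqref{eq:r}. The functionals $\cL'$ and $\cL''$ with moments $\mu_{2n}$ and $\mu_{2n+2}/\mu_2$ are regular. Marking their data by primes, we have $P_{2j}(x)=P_j'(x^2)$ and $P_{2j+1}(x)=xP_j''(x^2)$, see \cite[Chapter I]{Chi}. Therefore
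\[
H_{2j,2n}=H'_{j,n},\qquad H_{2j+1,2n+1}=H''_{j,n},
\]
and the other entries vanish. If the moments of $\cL'$ have the form \eqref{eq:class}, so do those of $\cL''$. Theorem \ref{thm:main} now yields the following result.

\begin{cor}
The series $t^{-j}Q_j$, regarded as hypergeometric or basic hypergeometric series in $t^2$, have bounded order if and only if the sequence $\mu_{2n}$ has the form described in Theorem \textup{\ref{thm:main}(iii)}.
\end{cor}

Gegenbauer's formula for $J_\nu(s+t)/(s+t)^\nu$ is the case $\mu_{2n}=(-1)^n(1/2)_n/(\nu+1)_n$.

\medskip
\noindent{\bf Remark}. Two questions are not settled here. We do not know whether the three consecutive indices in Theorem \ref{thm:main}(ii) can be replaced by one. Also, the theorem concerns series $Q_0$ that are themselves hypergeometric. It does not cover the big $q$-Jacobi formula \cite[Theorem 4.3]{IZ}, where $Q_0$ is a basic hypergeometric series divided by an infinite product, or the Askey--Wilson polynomials. A classification including these would have to allow Newton bases in place of the powers $x^n$.

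\end{document}
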